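\documentclass[leqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}{{\rm op}_\eps}
\newcommand{\Cc}{{\mathcal C}_0^\infty}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Lip}{Lip}
\numberwithin{equation}{section}

\begin{document}

\title[Wigner measures and conical singularity: a short proof]
{A short proof of Wigner measure propagation through a conical singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fermanian-Kammerer, G\'erard and Lasser showed that the Wigner measures of
solutions of a Schr\"odinger equation follow the classical trajectories which
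cross a conical singularity of the potential transversally. We give a short
proof, which needs neither two-microlocal measures nor a change of coordinates.
It consists in smoothing the potential in a layer of width~$\delta$, after
showing that this layer carries a mass $O(\delta)$ on average in time.
\end{abstract}

\maketitle

\section{Introduction}

This note deals with the semiclassical limit of the Schr\"odinger equation
\begin{equation}\label{eq:schro}
i\eps\partial_t\psi^\eps=H_\eps\psi^\eps,\qquad
H_\eps=-\frac{\eps^2}{2}\Delta+V(x),\qquad \psi^\eps(0)=\psi^\eps_0,
\end{equation}
on $\R\times\R^d$, for a conical potential
\begin{equation}\label{eq:V}
V=w|g|+V_0,\qquad w,V_0\in{\mathcal C}^\infty(\R^d,\R),\quad
g\in{\mathcal C}^\infty(\R^d,\R^p).
\end{equation}
Throughout, $0<\eps\leq1$ and $H_\eps$ is assumed essentially self-adjoint on
$\Cc(\R^d)$, as it is under Kato's conditions~\cite{Kato}. The data form an
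arbitrary bounded family of $L^2(\R^d)$, normalized by $\|\psi_0^\eps\|\leq1$.
A Wigner measure of a bounded family $(f^\eps)$ is a limit in
${\mathcal D}'(\R^{2d})$, along a sequence $\eps\to0$, of
$$
W^\eps f^\eps(x,\xi)=(2\pi)^{-d}\int_{\R^d}{\rm e}^{i\xi\cdot v}
f^\eps\Big(x-\frac{\eps v}2\Big)\overline{f^\eps}\Big(x+\frac{\eps v}2\Big)\,dv .
$$
It is a positive measure, of mass at most $\liminf\|f^\eps\|^2$ along that
sequence (see \cite{LP} or \cite[Chapter~5]{Zw}).

\medskip

For ${\mathcal C}^1$ potentials, the Wigner measures of $\psi^\eps(t)$ solve the
Liouville equation~\cite{LP}. For forces of bounded variation, the classical
limit is known in an averaged sense with respect to the data~\cite{AFFGP}.
Individual data and potentials of the form~\eqref{eq:V} were treated by
Fermanian-Kammerer, G\'erard and Lasser~\cite{FGL}, whose two theorems we prove
again here. They straighten the submanifold $\{g=0\}$ and compute the limit of
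the commutator with~$V$ in terms of two-microlocal measures, one of which is
operator-valued. They then construct the trajectories through the cone by a fixed
point argument, and match the incoming and outgoing traces of the measure.
Chabu~\cite{Ch} pursued the two-microlocal analysis and described the part of the
measure which is tangent to $\{g=0\}$. For the stationary equation, Galkowski and
Wunsch~\cite{GW} proved transversal propagation for rougher potentials, conormal
to a hypersurface, by factorizing the operator in normal coordinates; their
geometry is that of the case $p=1$.

\medskip

We write $z=(x,\xi)$ and, as in~\cite{FGL},
$$
S=\{z\in\R^{2d}:\ g(x)=0\},\qquad S^*=\{z\in S:\ dg(x)\xi\neq0\}.
$$
We work in the open set $\Omega=\R^{2d}\setminus(S\setminus S^*)$, with the
vector field
$$
X=\xi\cdot\nabla_x-\nabla V(x)\cdot\nabla_\xi .
$$
For definiteness, $\nabla V$ means $\nabla V_0$ where $g=0$. The main result is
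\cite[Theorem~1.1]{FGL}; we use the numbering of the arXiv version.

\begin{theorem}\label{theo}
Every sequence $\eps\to0$ has a subsequence along which, for all $t\in\R$,
$W^\eps\psi^\eps(t)$ converges to a measure $\mu_t$. The map $t\mapsto\mu_t$ is
weak-$*$ continuous, $\mu_t(S^*)=0$ for almost every~$t$, and
\begin{equation}\label{eq:liouville}
\partial_t\mu_t+\nabla_x\cdot(\xi\mu_t)-\nabla_\xi\cdot(\nabla V(x)\mu_t)=0
\quad\text{in }{\mathcal D}'(\R\times\Omega).
\end{equation}
\end{theorem}

We call \emph{trajectory} a continuous curve $t\mapsto(x_t,\xi_t)\in\Omega$,
defined on an interval, such that $\dot x_t=\xi_t$ at all times and
$\dot\xi_t=-\nabla V(x_t)$ whenever $g(x_t)\neq0$. At a zero of
$t\mapsto g(x_t)$, the derivative $dg(x_t)\xi_t$ does not vanish. These zeros are
therefore isolated, and trajectories are locally Lipschitz.

\begin{proposition}\label{prop:flow}
Each $z\in\Omega$ is the value at time $0$ of a unique maximal trajectory
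$t\mapsto\Phi^t(z)$. The domain $\Omega_t$ of $\Phi^t$ is open, and $\Phi^t$ is a
homeomorphism from $\Omega_t$ onto~$\Omega_{-t}$.
\end{proposition}

Thus $\Omega_t$ consists of the points whose trajectory neither reaches
$S\setminus S^*$ nor escapes to infinity between the times $0$ and~$t$. This flow
transports the measure.

\begin{theorem}\label{theo:prop}
Let $t\in\R$.

{\rm(i)} The measures of Theorem~\ref{theo} satisfy
${\bf 1}_{\Omega_{-t}}\mu_t=(\Phi^t)_*({\bf 1}_{\Omega_t}\mu_0)$.

{\rm(ii)} Suppose that $(\psi_0^\eps)$ has a unique Wigner measure $\mu_0$, that
$\mu_0$ is carried by~$\Omega_t$, and that
\begin{equation}\label{eq:infty}
\text{either}\quad V(x)\geq-C(1+|x|^2)\ \text{ on }\R^d,\qquad\text{or}\quad
\|\psi^\eps_0\|^2\longrightarrow\mu_0(\R^{2d}).
\end{equation}
Then $(\Phi^t)_*\mu_0$ is the unique Wigner measure of $(\psi^\eps(t))$.
\end{theorem}

\begin{remark}
Theorem~1.5 of \cite{FGL} corresponds to (ii) with
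$\supp\mu_0\subset\Omega_{\tau_0}$ and $0\leq t\leq\tau_0$. The assumption at
infinity is given there by a reference to~\cite{Kato}, where the potential is
bounded below by $-o(|x|^2)$, up to a perturbation of Stummel type. Without such
a perturbation, the first condition in \eqref{eq:infty} holds and (ii) covers all
bounded data. With it, (i) remains true, but the identity
$\mu_t=(\Phi^t)_*\mu_0$ on the whole phase space can fail, because mass may come
in from infinity (Remark~\ref{rem:infty}). Hence \eqref{eq:infty} cannot simply
be dropped. It plays no role in Theorem~\ref{theo}.
\end{remark}

Our starting point is that the mere boundedness of the commutator with $V$ forces
the layer $\{|g|\leq\delta\}$ to carry a mass $O(\delta)$, locally in $\Omega$
and on average in time. We then smooth $V$ inside this layer. The commutator with
the discarded part is controlled by the square root of that mass, so that its
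limit never has to be computed; this gives Theorem~\ref{theo}. The flow of the
smoothed potential has derivative $O(\delta^{-1/2})$. Comparing a trajectory or
the measure with this flow therefore costs $O(\delta\cdot\delta^{-1/2})$, which
gives both Proposition~\ref{prop:flow} and Theorem~\ref{theo:prop}\,(i).

Several ingredients are borrowed. The global commutator bound,
Lemma~\ref{lem:comm}\,(i), is classical; see \cite[Section~3]{FGL} or
\cite[Lemma~8.1]{GW}. The test function of Section~\ref{sec:layer} is a variant
of that of \cite[Section~2.3]{FGL}. It is used there qualitatively, after the
two-microlocal analysis, whereas we use it first and keep the rate. The unequal
weighting of positions and momenta in Lemma~\ref{lem:gronwall} is a device of
kinetic theory, see Lazarovici and Pickl~\cite{LaPi}, and
Section~\ref{sec:duality} follows Holmgren's duality method. Two side statements
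of \cite{FGL} are neither needed nor discussed: the bound on the source term
above $S\setminus S^*$, and the smoothness of $\Phi^t$ in~$\xi$. We do not need
$\{g=0\}$ to be a submanifold either.

\medskip

{\bf Organization of the paper}: Section~\ref{sec:scheme} reduces
Theorem~\ref{theo} to a transport identity and a commutator lemma, proved in
Sections~\ref{sec:transport} and~\ref{sec:lemma} respectively.
Section~\ref{sec:flow} contains the proof of Proposition~\ref{prop:flow}, and
Section~\ref{sec:prop} that of Theorem~\ref{theo:prop}.

\section{Scheme of the proof of Theorem~\ref{theo}}\label{sec:scheme}

The Weyl operator $\op(a)$ has the kernel
\begin{equation}\label{eq:kernel}
\eps^{-d}\,\check a\Big(\frac{x+y}2,\frac{x-y}\eps\Big),\qquad
\check a(x,v)=(2\pi)^{-d}\int{\rm e}^{i\xi\cdot v}a(x,\xi)\,d\xi,
\end{equation}
so that $\langle a,W^\eps f\rangle=(\op(a)f,f)$. We use the following facts about
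smooth symbols \cite[Chapter~4]{Zw}, with remainders in the norm of
${\mathcal L}(L^2)$. If $a$ and $b$ are bounded together with all their
derivatives, then $\|\op(a)\|$ is bounded, uniformly in~$\eps$, in terms of
finitely many derivatives of~$a$, $\op(a)^*=\op(\bar a)$, and
$\op(a)\op(b)=\op(ab)+O(\eps)$. If $a\in\Cc(\R^{2d})$ and $U\in\Cc(\R^d)$, then
\begin{equation}\label{eq:smooth}
\begin{split}
\frac i\eps\Big[-\frac{\eps^2}2\Delta,\op(a)\Big]&=\op(\xi\cdot\nabla_xa),\\
\frac i\eps[U,\op(a)]&=-\op(\nabla U\cdot\nabla_\xi a)+O(\eps).
\end{split}
\end{equation}
If moreover $b_1,b_2$ and all their derivatives are $O((1+|\xi|)^m)$ for
some~$m$, then
\begin{equation}\label{eq:disjoint}
\op(b_1)\op(a)\op(b_2)=O(\eps^\infty)\quad\text{when }\
\supp b_1\cap\supp a\cap\supp b_2=\emptyset .
\end{equation}

For $a\in\Cc(\R^{2d})$ and a compactly supported Lipschitz function $U$ on
$\R^d$, we set
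$$
L_\eps(U,a)=\frac i\eps[U,\op(a)],\qquad
N(a)=\int|v|\,\sup_x|\check a(x,v)|\,dv .
$$
The next lemma, proved in Section~\ref{sec:lemma}, is all we need to know about
these operators.

\begin{lemma}\label{lem:comm}
{\rm(i)} We have $\|L_\eps(U,a)\|\leq\Lip(U)N(a)$.

{\rm(ii)} Let $F=\supp a\cap(\supp U\times\R^d)$. If $\|f^\eps\|\leq1$ and
$W^\eps f^\eps\to\mu$ along a sequence $\eps\to0$, then along this sequence
$$
\limsup\big|(L_\eps(U,a)f^\eps,f^\eps)\big|\leq3\Lip(U)N(a)\,\mu(F)^{1/2}.
$$
\end{lemma}

\subsection{First step, extraction of the measure}\label{sec:exist}

Let $a\in\Cc(\R^{2d})$, let $\theta\in\Cc(\R^d)$ be equal to $1$ near the
projection of $\supp a$ on $\R^d_x$, and set $A=\theta\,\op(a)\,\theta$. Then
$A=\op(a)+O(\eps)$. Since its kernel is smooth and compactly supported, $A$
and~$A^*$ map $L^2$ continuously into the domain of~$H_\eps$, so that
$(A\psi^\eps,\psi^\eps)$ has the time derivative
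$\frac i\eps([H_\eps,A]\psi^\eps,\psi^\eps)$. By~\eqref{eq:disjoint},
$$
[\Delta,A]=\theta[\Delta,\op(a)]\theta+O(\eps^\infty),\qquad
[V,A]=[\theta V,\op(a)]+O(\eps^\infty).
$$
Therefore, uniformly in $t$,
\begin{equation}\label{eq:heis}
\frac d{dt}(A\psi^\eps,\psi^\eps)=
\big(\op(\xi\cdot\nabla_xa)\psi^\eps,\psi^\eps\big)
+\big(L_\eps(\theta V,a)\psi^\eps,\psi^\eps\big)+O(\eps).
\end{equation}
As $\theta V$ is Lipschitz, the right-hand side is bounded by
Lemma~\ref{lem:comm}\,(i). Ascoli's theorem and a diagonal extraction over a
countable dense set of symbols give a subsequence along which
$(\op(a)\psi^\eps(t),\psi^\eps(t))$ converges locally uniformly in~$t$, for every
$a\in\Cc(\R^{2d})$. This defines Wigner measures $\mu_t$, of mass at most~$1$,
which depend continuously on~$t$. From now on, $\eps$ runs through this
subsequence. Integrating \eqref{eq:heis} and letting $\eps\to0$, we get for
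all~$T>0$
\begin{equation}\label{eq:crude}
\Big|\int_{-T}^T\!\int\xi\cdot\nabla_xa\,d\mu_t\,dt\Big|
\leq2\|a\|_\infty+2T\Lip(\theta V)N(a).
\end{equation}

\subsection{Second step, the measure near the singularity}\label{sec:layer}

We claim that, for each compact set $K\subset\Omega$ and each $T>0$, there is $C$
such that
\begin{equation}\label{eq:layer}
\forall\delta>0,\qquad
\int_{-T}^T\mu_t\big(K\cap\{|g|\leq\delta\}\big)\,dt\leq C\delta .
\end{equation}
Every point of $S^*$ is the center of an open ball $B\subset\Omega$ on which
\begin{equation}\label{eq:transv}
\xi\cdot\nabla\ell(x)\geq c,\qquad\text{for some $c>0$ and some }
\ell\in\{\pm g_1,\dots,\pm g_p\}.
\end{equation}
Take $b\in\Cc(B)$, $b\geq0$, and
$$
a(x,\xi)=b(x,\xi)\arctan\big(\ell(x)/\delta\big).
$$
The second factor is bounded and does not depend on~$\xi$, whence
$N(a)\leq\frac\pi2N(b)$. So the right-hand side of~\eqref{eq:crude} is bounded
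independently of~$\delta$. On the other hand, since $|\ell|\leq|g|$,
$$
\xi\cdot\nabla_xa\geq\frac{c\,\delta\,b}{\delta^2+\ell^2}-C
\geq\frac c{2\delta}\,b\,{\bf 1}_{|g|\leq\delta}-C .
$$
Hence $\int_{-T}^T\int_{|g|\leq\delta}b\,d\mu_t\,dt=O(\delta)$. Finitely many
open sets of the form $\{b>1\}$ cover $K\cap S$, and they cover
$K\cap\{|g|\leq\delta\}$ when $\delta$ is small. This proves~\eqref{eq:layer},
which is trivial for the other values of~$\delta$. Letting $\delta\to0$ and
exhausting $\Omega$ by compact sets, we obtain $\mu_t(S^*)=0$ for almost
every~$t$.

\subsection{Third step, the transport equation}

In Section~\ref{sec:transport}, we deduce the following identity from
\eqref{eq:layer} and Lemma~\ref{lem:comm}\,(ii).

\begin{proposition}\label{prop:transport}
For $a\in\Cc(\Omega)$ and $t_0<t_1$,
$$
\int a\,d\mu_{t_1}-\int a\,d\mu_{t_0}=\int_{t_0}^{t_1}\!\int Xa\,d\mu_t\,dt .
$$
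\end{proposition}

\subsection{Conclusion}

By Proposition~\ref{prop:transport} and the Leibniz rule,
\begin{equation}\label{eq:weak}
\int a(t_1,\cdot)\,d\mu_{t_1}-\int a(t_0,\cdot)\,d\mu_{t_0}
=\int_{t_0}^{t_1}\!\int(\partial_t+X)a\,d\mu_t\,dt
\end{equation}
when $a(t,z)$ is the product of test functions of $t$ and of~$z$. By linearity
and density, \eqref{eq:weak} holds for all $a\in\Cc(\R\times\Omega)$. This gives
\eqref{eq:liouville}, and Theorem~\ref{theo}.

\section{The transport equation}\label{sec:transport}

We prove Proposition~\ref{prop:transport}. Fix $\chi\in\Cc((-1,1))$ with
$0\leq\chi\leq1$ and $\chi=1$ on $[-\frac12,\frac12]$. For
$0<\delta\leq\frac12$, we split
$$
V=V^\delta+U^\delta,\qquad U^\delta=w|g|\,\chi(|g|/\delta).
$$
We have $V^\delta=V_0+\delta\,w\,G(g/\delta)$, where $G(y)=|y|(1-\chi(|y|))$ is
smooth on $\R^p$, with $|\nabla G|\leq C$ and $|\nabla^2G(y)|\leq C/(1+|y|)$.
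Thus $V^\delta$ is smooth and, on each bounded set,
\begin{equation}\label{eq:Vdelta}
|V^\delta|+|\nabla V^\delta|\leq C,\qquad
|\nabla^2V^\delta|\leq\frac C{\delta+|g|},
\end{equation}
with $C$ independent of~$\delta$. The vector field
$X_\delta=\xi\cdot\nabla_x-\nabla V^\delta\cdot\nabla_\xi$ coincides with $X$
where $|g|>\delta$.

Let $a\in\Cc(\Omega)$ and $K=\supp a$. In~\eqref{eq:heis}, we write,
using~\eqref{eq:smooth} with $\delta$ fixed,
$$
\op(\xi\cdot\nabla_xa)+L_\eps(\theta V,a)
=\op(X_\delta a)+L_\eps(\theta U^\delta,a)+O_\delta(\eps).
$$
The function $\theta U^\delta$ is supported in $\{|g|\leq\delta\}$, and its
Lipschitz constant is bounded independently of~$\delta$. We integrate over
$[t_0,t_1]$ and let $\eps\to0$. Lemma~\ref{lem:comm}\,(ii), applied at each time,
and Fatou's lemma, which applies thanks to~(i), yield
$$
\Big|\int a\,d\mu_{t_1}-\int a\,d\mu_{t_0}
-\int_{t_0}^{t_1}\!\int X_\delta a\,d\mu_t\,dt\Big|
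\leq C\int_{t_0}^{t_1}\mu_t\big(K\cap\{|g|\leq\delta\}\big)^{1/2}dt .
$$
By \eqref{eq:layer} and the Cauchy--Schwarz inequality, the right-hand side is
$O(\delta^{1/2})$. By \eqref{eq:layer} again, replacing $X_\delta a$ by $Xa$
changes the left-hand side by $O(\delta)$. It remains to let $\delta\to0$.\qed

\section{Proof of Lemma~\ref{lem:comm}}\label{sec:lemma}

(i) The kernel of $L=L_\eps(U,a)$ is \eqref{eq:kernel} multiplied by
$\frac i\eps(U(x)-U(y))$. Its modulus is at most
$\Lip(U)\,\eps^{-d}k(\frac{x-y}\eps)$, with $k(v)=|v|\sup_x|\check a(x,v)|$.
Young's convolution inequality gives the bound.

\medskip

(ii) Let $b\in\Cc(\R^{2d})$ satisfy $0\leq b\leq1$ and $b=1$ near $F$, and set
$Q=\op(b)$. The projection on $\R^d_x$ of the compact set
$\supp a\cap\supp(1-b)$ does not meet $\supp U$. Choose $\kappa\in\Cc(\R^d)$
equal to $1$ on $\supp U$ and to $0$ near this projection.
By~\eqref{eq:disjoint}, both $\kappa\,\op(a)(1-Q)$ and $(1-Q)\op(a)\,\kappa$ are
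$O(\eps^\infty)$. Since $U=\kappa U$, it follows that
$(1-Q)L(1-Q)=O(\eps^\infty)$. Consequently,
$$
(Lf^\eps,f^\eps)=(Lf^\eps,Qf^\eps)+(LQf^\eps,(1-Q)f^\eps)+O(\eps^\infty).
$$
As $\|Qf^\eps\|^2\to\int b^2d\mu\leq1$, part (i) gives
$$
\limsup|(Lf^\eps,f^\eps)|\leq3\Lip(U)N(a)\Big(\int b^2d\mu\Big)^{1/2}.
$$
The infimum of $\int b^2d\mu$ over all such $b$ is $\mu(F)$.\qed

\section{The generalized flow}\label{sec:flow}

We obtain $\Phi^t$ as the limit of the smooth flows $\Phi_\delta^t$ of the
fields~$X_\delta$. It is convenient to put $X_0=X$ and to call trajectories the
integral curves of~$X_0$.

\subsection{The smoothed trajectories}\label{sec:local}

Fix $z_0\in\Omega$, and let $B_k$ be the open ball of center $z_0$ and
radius~$kr$. We take $r$ so small that, on $B_4$, either \eqref{eq:transv} holds
or $|g|\geq c>0$. By~\eqref{eq:Vdelta}, there is $\tau>0$ such that
$\tau|X_\delta|\leq r/2$ on $B_4$ for all $\delta\in[0,\frac12]$. An integral
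curve of any of these fields which starts in $B_k$, $k\leq3$, remains in
$B_{k+1}$ for $|t|\leq\tau$. Along such a curve, defined on an interval
$I\subset[-\tau,\tau]$, we have for all $\delta\in(0,\frac12]$
\begin{equation}\label{eq:time}
\int_I{\bf 1}_{|g(x_t)|\leq\delta}\,dt\leq C\delta,\qquad
\int_I\frac{dt}{\delta+|g(x_t)|}\leq C|\ln\delta|,
\end{equation}
where $C$ depends neither on the curve nor on the field. This is clear if
$|g|\geq c$. Under~\eqref{eq:transv}, we use $|g|\geq|\ell|$ and take as new
variable $\ell(x_t)$, which is bounded and has derivative at least~$c$.

\begin{lemma}\label{lem:gronwall}
For $z\in B_3$, $|t|\leq\tau$ and $0<\delta\leq\frac12$, we have
$|d\Phi^t_\delta(z)|\leq C\delta^{-1/2}$.
\end{lemma}

\begin{proof}
Let $(y,\eta)$ solve the linearized system $\dot y=\eta$,
$\dot\eta=-\nabla^2V^\delta(x_t)y$. For $\lambda>0$, the quantity
$\rho=\lambda|y|+|\eta|$ satisfies, almost everywhere,
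$$
|\dot\rho|\leq\big(\lambda+\lambda^{-1}|\nabla^2V^\delta(x_t)|\big)\rho .
$$
By \eqref{eq:Vdelta} and~\eqref{eq:time},
$\int_{-\tau}^\tau|\nabla^2V^\delta(x_t)|\,dt\leq C_0|\ln\delta|$ for some
$C_0>0$. Gronwall's lemma gives
$\rho(t)\leq{\rm e}^{\lambda\tau}\delta^{-C_0/\lambda}\rho(0)$, and we choose
$\lambda=2C_0$.
\end{proof}

\subsection{Existence and uniqueness of the trajectories}\label{sec:global}

Let $0<\delta\leq\frac12$, $0\leq\delta'\leq\delta$ and $|t|\leq\tau$. Let
$\gamma$ be an integral curve of $X_{\delta'}$, defined between $0$ and~$t$, with
$\gamma(0)=z\in B_2$. Differentiating the Lipschitz function
$s\mapsto\Phi_\delta^{t-s}(\gamma(s))$, we find
$$
\gamma(t)-\Phi^t_\delta(z)=\int_0^td\Phi_\delta^{t-s}(\gamma(s))\,
(X_{\delta'}-X_\delta)(\gamma(s))\,ds .
$$
The field $X_{\delta'}-X_\delta$ is bounded and vanishes where $|g|>\delta$. By
Lemma~\ref{lem:gronwall} and~\eqref{eq:time},
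\begin{equation}\label{eq:cauchy}
|\gamma(t)-\Phi_\delta^t(z)|\leq C\delta^{1/2}.
\end{equation}
With $\delta'>0$, this shows that $\Phi_\delta^t(z)$ converges as $\delta\to0$,
uniformly on $[-\tau,\tau]\times B_2$, to a continuous map $\Phi^t(z)$. The
equation $\dot x_t=\xi_t$ passes to the limit. So does the equation for $\xi_t$
near any time at which the limit is outside~$S$, since $X_\delta=X$ there for
small~$\delta$. Hence $t\mapsto\Phi^t(z)$ is a trajectory. With $\delta'=0$,
\eqref{eq:cauchy} shows that it is the only one issued from~$z$.

Local existence and uniqueness give the maximal trajectories and the group law.
Let now $t\in\R$ and $z\in\Omega_t$. We cover the arc joining $z$ to $\Phi^t(z)$
by finitely many balls of the type~$B_1$, and choose $h=t/n$ with $|h|$ smaller
than all the corresponding times~$\tau$. By continuity of the local flows, $z$
has a neighborhood $\omega$ such that
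\begin{equation}\label{eq:chain}
\text{each set }\Phi^{kh}(\omega),\ 0\leq k\leq n,\
\text{is contained in one of these balls.}
\end{equation}
In particular, $\Phi^t=(\Phi^h)^n$ is defined and continuous on~$\omega$. Its
inverse being $\Phi^{-t}$, Proposition~\ref{prop:flow} is proved.\qed

\section{Propagation of the measure}\label{sec:prop}

\subsection{The measure on the domain of the flow}\label{sec:duality}

We return to the setting of Section~\ref{sec:local}. Let $a\in\Cc(B_1)$,
$t_0\in\R$, $|h|<\tau$ and $t_1=t_0+h$. For $|s-t_0|<\tau$, the function
$a_\delta(s,\cdot)=a\circ\Phi_\delta^{t_0-s}$ is smooth on $B_2$, with compact
support $\Phi_\delta^{s-t_0}(\supp a)$; we extend it by~$0$. It satisfies
$(\partial_s+X_\delta)a_\delta=0$, so that \eqref{eq:weak} reads
$$
\int_{B_2}a\circ\Phi_\delta^{-h}\,d\mu_{t_1}-\int a\,d\mu_{t_0}
=\int_{t_0}^{t_1}\!\int(X-X_\delta)a_\delta\,d\mu_s\,ds .
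$$
The last integrand is $O(\delta^{-1/2})$ by Lemma~\ref{lem:gronwall}, and it
vanishes outside $\overline{B_2}\cap\{|g|\leq\delta\}$. By~\eqref{eq:layer}, the
right-hand side is $O(\delta^{1/2})$. In the limit,
$\int_{B_2}a\circ\Phi^{-h}d\mu_{t_1}=\int a\,d\mu_{t_0}$, which means that
$$
\mu_{t_0+h}(\Phi^h(E))=\mu_{t_0}(E)\quad\text{for all Borel sets }E\subset B_1 .
$$
Applying this $n$ times along the chain~\eqref{eq:chain}, we obtain
$\mu_t(\Phi^t(E))=\mu_0(E)$ for all Borel sets $E\subset\omega$. Countably many
such neighborhoods $\omega$ cover~$\Omega_t$, and Theorem~\ref{theo:prop}\,(i)
follows.

\subsection{End of the proof of Theorem~\ref{theo:prop}}

If $\mu_0$ is carried by $\Omega_t$, part~(i) gives $\mu_t\geq(\Phi^t)_*\mu_0$.
By the lemma below, the two measures are equal. Since the limit $(\Phi^t)_*\mu_0$
does not depend on the subsequence, this proves~(ii).

\begin{lemma}\label{lem:mass}
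Under \eqref{eq:infty}, we have $\mu_t(\R^{2d})\leq\mu_0(\R^{2d})$.
\end{lemma}

The singularity plays no part in this lemma. We use a weighted energy estimate of
the kind found in classical proofs of essential self-adjointness.

\begin{proof}
Under the second condition in~\eqref{eq:infty}, the lemma follows from the
conservation of the $L^2$ norm. Assume the first one, and write
$\langle x\rangle=(1+|x|^2)^{1/2}$. For $f\in\Cc(\R^d)$,
$$
{\rm Re}\,(H_\eps f,\langle x\rangle^{-2}f)
=\frac12\|\langle x\rangle^{-1}\eps\nabla f\|^2
+\int\Big(V\langle x\rangle^{-2}-\frac{\eps^2}4\Delta\langle x\rangle^{-2}\Big)
|f|^2dx .
$$
Therefore
\begin{equation}\label{eq:energy}
\|\langle x\rangle^{-1}\eps\nabla f\|\leq C(\|f\|+\|H_\eps f\|),
\end{equation}
and this extends by density to the domain of~$H_\eps$.

Let $b\in\Cc(\R^{2d})$, $0\leq b\leq1$, and let $\theta$ be associated with $b$
as in Section~\ref{sec:exist}. Let $\phi^\eps$ be the solution of the
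Schr\"odinger equation such that $\phi^\eps(t)=\theta\,\op(b)\psi^\eps(t)$. The
conserved quantity $\|\phi^\eps\|+\|H_\eps\phi^\eps\|$ is bounded independently
of~$\eps$. For $R\geq1$, the function $\zeta_R=\chi(R^{-1}\ln\langle x\rangle)$
satisfies $|\nabla\zeta_R|+|\Delta\zeta_R|\leq C/(R\langle x\rangle)$.
By~\eqref{eq:energy}, multiplication by $\zeta_R$ preserves the domain
of~$H_\eps$, and $\|[H_\eps,\zeta_R]\phi^\eps\|\leq C\eps/R$ at all times. For
large~$R$ we have $(1-\zeta_R)\phi^\eps(t)=0$, so Duhamel's formula and
\eqref{eq:energy} give
$$
\|(1-\zeta_R)\phi^\eps(0)\|\leq C|t|/R,\qquad
\|\eps\nabla(\zeta_R\phi^\eps(0))\|\leq C_R .
$$
Given $\sigma>0$, we can thus choose $R$, and then $R'$, so that the symbol
$q(x,\xi)=\zeta_R(x)\chi(|\xi|/R')$ satisfies
$\limsup\|(1-\op(q))\phi^\eps(0)\|\leq\sigma$. By unitarity,
\begin{align*}
\int b\,d\mu_t=\lim\,(\phi^\eps(0),\psi^\eps_0)
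&\leq\sigma+\lim\|\phi^\eps(t)\|\,\|\op(q)\psi_0^\eps\|\\
&\leq\sigma+\mu_t(\R^{2d})^{1/2}\mu_0(\R^{2d})^{1/2}.
\end{align*}
We conclude by letting $\sigma\to0$ and $b\uparrow1$.
\end{proof}

\begin{remark}\label{rem:infty}
Theorem~\ref{theo:prop}\,(ii) can fail without \eqref{eq:infty}, even for a
smooth potential. Take $d=2$, $w=0$, $g(x)=x_2-1$ and
$$
V_0(x)=-\frac12(1+x_1^2)^2\,\chi\big({\rm e}^{x_1^2}x_2\big).
$$
This function belongs to $L^m(\R^2)$ for every finite~$m$, so it is an admissible
perturbation in~\cite{Kato}, and $H_\eps$ is essentially self-adjoint. The curve
$x_t=(\tan t,0)$, $|t|<\pi/2$, defines a trajectory. Let $\psi_0^\eps$ be a
normalized coherent state centered at its initial point. Then $\mu_t$ is the
Dirac mass at $(x_t,\dot x_t)$ for $|t|<\pi/2$, by the second case of
Theorem~\ref{theo:prop}\,(ii), and $\mu_{-\pi/2}=0$ by continuity in time. Taken
as new initial data, the family $\psi^\eps(-\pi/2)$ has the unique Wigner
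measure~$0$, and yet it produces a Dirac mass at time~$\pi/2$.
\end{remark}

\begin{thebibliography}{9}

\bibitem{AFFGP} L.~Ambrosio, A.~Figalli, G.~Friesecke, J.~Giannoulis and T.~Paul,
Semiclassical limit of quantum dynamics with rough potentials and well-posedness
of transport equations with measure initial data,
\emph{Comm. Pure Appl. Math.} {\bf 64} (2011), 1199--1242.

\bibitem{Ch} V.~Chabu, Semiclassical analysis of the Schr\"odinger equation with
conical singularities, \emph{Asymptot. Anal.} {\bf 103} (2017), 165--220;
arXiv:1608.03716.

\bibitem{FGL} C.~Fermanian-Kammerer, P.~G\'erard and C.~Lasser, Wigner measure
propagation and conical singularity for general initial data,
\emph{Arch. Ration. Mech. Anal.} {\bf 209} (2013), 209--236; arXiv:1203.5047.

\bibitem{GW} J.~Galkowski and J.~Wunsch, Propagation for Schr\"odinger operators
with potentials singular along a hypersurface, arXiv:2302.08154.

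\bibitem{Kato} T.~Kato, Schr\"odinger operators with singular potentials,
\emph{Israel J. Math.} {\bf 13} (1972), 135--148.

\bibitem{LaPi} D.~Lazarovici and P.~Pickl, A mean field limit for the
Vlasov--Poisson system, \emph{Arch. Ration. Mech. Anal.} {\bf 225} (2017),
1201--1231; arXiv:1502.04608.

\bibitem{LP} P.-L.~Lions and T.~Paul, Sur les mesures de Wigner,
\emph{Rev. Mat. Iberoamericana} {\bf 9} (1993), 553--618.

\bibitem{Zw} M.~Zworski, \emph{Semiclassical Analysis}, Graduate Studies in
Mathematics {\bf 138}, American Mathematical Society, 2012.

\end{thebibliography}

\end{document}
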